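\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\ket}[1]{|#1\rangle}

\title{A characterization of flip conjugacy\\ by noncommutative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the noncommutative geometry of the crossed product is a complete invariant of a minimal aperiodic subshift. Two such subshifts are flip conjugate if and only if the algebras of continuously differentiable elements of an explicit metric spectral triple are isomorphic. Nothing is assumed about the image of the commutative subalgebra. The same proof classifies minimal homeomorphisms of arbitrary infinite compact metrizable spaces by their smooth crossed products $\mathcal S(\ZM,C(X))$. The conjugacy is read off from the eigenvectors of a corrected position operator. We also find the critical regularity: H\"older algebras of exponent larger than one determine the subshift, and those of exponent smaller than one do not.
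\end{abstract}

\section{Introduction}

Bounded powers, linear recurrence and the growth of the word complexity are among the basic combinatorial properties of a minimal subshift $X$. They are invariant under \emph{flip conjugacy}, which is topological conjugacy up to a reversal of time. The crossed product $A_X=C(X)\rtimes\ZM$ retains much less. By the theorem of Giordano, Putnam and Skau \cite{GPS} it determines $X$ only up to strong orbit equivalence, and every such class contains subshifts of every finite entropy \cite{Su}. Kellendonk, Lenz and Savinien \cite{KLS} proposed to recover combinatorial properties from spectral triples \cite{Co} on $C(X)$ and on $A_X$. Building on \cite{PB,KS}, they characterized bounded powers by the Connes distances of a family of triples on $C(X)$. They left the crossed product aside as the difficult case.

Several geometries on crossed products have been constructed. The triples of \cite{BMR,HSWZ} on the crossed product itself require an equicontinuous action. Julien and Putnam \cite{JP} built triples for subshifts, and related their summability to complexity and entropy. Beyond equicontinuity, Kaad and Kyed \cite{KK} obtained quantum metrics, and Latr\'emoli\`ere \cite{La} recently obtained metric twisted triples. These works go from the dynamics to the geometry. In the opposite direction, the classical results recover a system up to flip conjugacy from an isomorphism which is \emph{assumed} to map $C(X)$ onto $C(Y)$ \cite{GPS,To,BT}. Whether smoothness can replace such an assumption was raised by Phillips \cite{Ph} in the setting of minimal diffeomorphisms.

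The purpose of this paper is to show that one continuous derivative suffices. Thus the differentiable structure of $A_X$ determines every flip conjugacy invariant of $X$, in particular each of the properties named above. The statement is a noncommutative counterpart of Belinskaya's theorem \cite{Be}, by which an orbit equivalence with an integrable cocycle forces flip conjugacy. Like that theorem \cite{CJLT}, it fails just below the stated regularity.

The main ingredient is a family of \emph{position operators}. In the representation attached to an orbit of $Y$, we correct the usual position operator by a bounded term. The corrected operator almost commutes with given functions on $X$, and the shift of $X$ raises it by almost exactly one. This forces its spectrum to be simple, so its eigenvectors trace out an orbit of $X$. The possible corrections form a convex set, and this makes the orbit independent of all choices. The Fourier decomposition of derivations which produces the corrections follows Bratteli, Elliott and Jorgensen \cite{BEJ}. Eigenvectors of modified position operators are familiar from the theory of Wannier functions \cite{Ki}.

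\medskip

The plan is the following. Section~\ref{s-cp} recalls crossed products and defines the algebra $C^1(X)$ of a subshift in elementary terms. Section~\ref{s-der} constructs the corrections, and Section~\ref{s-pos} studies position operators. Section~\ref{s-main} contains the proof of the main result.

\medskip
\noindent{\bf Theorem~\ref{t-main}} {\em
Two minimal aperiodic subshifts $X$ and $Y$ are flip conjugate if and only if $C^1(X)$ and $C^1(Y)$ are isomorphic $*$-algebras. Two minimal homeomorphisms of infinite compact metrizable spaces are flip conjugate if and only if $\mathcal S(\ZM,C(X))$ and $\mathcal S(\ZM,C(Y))$ are isomorphic $*$-algebras.}
\medskip

In Section~\ref{s-crit} we measure an isomorphism by the error $d_n$ with which it, and its inverse, can be approximated on the generators by polynomials of order $n$. If $\sum_n d_n<\infty$, the subshifts are flip conjugate. On the other hand, there is a continuum of pairwise non flip conjugate subshifts with $d_n=O(1/n)$ (Theorem~\ref{t-crit}). Section~\ref{s-triple}, which is independent of Sections~\ref{s-der}--\ref{s-crit}, provides the metric spectral triple whose algebra of continuously differentiable elements is $C^1(X)$.

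Two cases are not settled here: isomorphisms of the full Lipschitz algebras, and the smooth crossed products of \cite{Ph}, whose coefficients are smooth functions on a manifold.

\section{Subshifts and crossed products}
\label{s-cp}

A \emph{system} is a minimal homeomorphism $\sigma$ of an infinite compact metrizable space. Two systems are \emph{flip conjugate} if there is a homeomorphism $\Phi:Y\to X$ with $\Phi\sigma=\sigma\Phi$ or $\Phi\sigma=\sigma^{-1}\Phi$. Subshifts are always two-sided, minimal and aperiodic, over a finite alphabet.

\subsection{Orbit representations}

The algebra $A_X$ is generated by $C(X)$ and a unitary $U$ with $U^*cU=c\circ\sigma$. It is simple. Its tracial states are the functionals $\mu\circ E$, where $\mu$ is an invariant probability measure and $E:A_X\to C(X)$ is the canonical expectation \cite[Section VIII.3]{Da}. The dual action is $\gamma_t(cU^m)=e^{imt}cU^m$. Its generator is a closed derivation $\partial$, which we normalize by $\partial(cU^m)=m\,cU^m$, so that $\partial(a^*)=-(\partial a)^*$.

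On $\ell^2(\ZM)$ let $N\ket k=k\ket k$ and $S\ket k=\ket{k+1}$. Each $x\in X$ defines a faithful representation
\[
\pi_x(c)\ket k=c(\sigma^kx)\ket k,\qquad \pi_x(U)=S .
\]
The map $x\mapsto\pi_x(a)$ is strongly continuous, $\pi_{\sigma x}=S^*\pi_x(\cdot)S$, and $\pi_x(\gamma_ta)=e^{itN}\pi_x(a)e^{-itN}$. If $a\in\dom\partial$, then $\pi_x(a)$ preserves $\dom N$ and $[N,\pi_x(a)]=\pi_x(\partial a)$. We recall the usual winding number.

\begin{lemma}\label{l-wind}
Let $u\in\dom\partial$ be invertible. Then $\wind(u)=\tau(u^{-1}\partial u)$ is an integer which does not depend on the tracial state $\tau$. It is constant on line segments of such elements.
\end{lemma}
\begin{proof}
By approximation in the graph norm, assume that $u$ is a finite sum $\sum c_mU^m$. Let $Q$ be the projection onto $\ell^2(\NM)$. Then $[Q,\pi_x(u)]$ has finite rank, and ${\rm Tr}\,(\pi_x(u)^{-1}[Q,\pi_x(u)])$ is minus the Fredholm index of $Q\pi_x(u)Q$. This integer is a continuous invariant function of $x$, hence constant. Its integral against an invariant measure $\mu$ is $\mu\circ E(u^{-1}\partial u)$, because $\sum_l(1_{l+m\ge0}-1_{l\ge0})=m$. The last assertion follows by continuity.
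\end{proof}

\subsection{Differentiable structures}

We treat two choices of a coefficient algebra $\Ff_X$ together:
\begin{itemize}
\item[(L)] $X$ is a Cantor set and $\Ff_X$ consists of the locally constant functions;
\item[(C)] $X$ is arbitrary and $\Ff_X=C(X)$.
\end{itemize}
Let $\Pp_X$ be the $*$-algebra generated by $\Ff_X$ and $U$. Its elements are called \emph{polynomials}.

\begin{defn}
A \emph{completion} of $\Pp_X$ is a subspace $B$ with $\Pp_X\subset B\subset A_X$, carrying a Fr\'echet topology finer than the norm topology, such that $\Pp_X$ is dense in $B$ and $\gamma$ restricts to a strongly continuous action on $B$.
\end{defn}

In case (C) the main examples are $\dom\partial$ and the smooth crossed product $\mathcal S(\ZM,C(X))=\bigcap_k\dom\partial^k$.

For a subshift we use case (L). Put $I_n=\{k\in\ZM:|k|<n\}$ and $\Pp_0=\CM$. For $n\ge1$, let $\Pp_n$ be the finite dimensional space of sums $\sum_{m\in I_n}c_mU^m$ in which each $c_m(x)$ depends only on $x|_{I_n}$. These spaces are $\gamma$-invariant and exhaust $\Pp_X$. Both $\Pp_n\Pp_n$ and $\Pp_n^*$ lie in $\Pp_{2n}$. Define
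\[
L_\parallel(a)=\sup_{t\neq0}\frac{\|\gamma_ta-a\|}{|t|},\qquad
L_\perp(a)=\sup_{n\ge0}\,(n+1)\dist(a,\Pp_n),\qquad L=L_\parallel+L_\perp .
\]
For every $x$ one has $L_\parallel(a)=\|[N,\pi_x(a)]\|$, where the value $\infty$ is allowed. We call $a$ \emph{Lipschitz} if $L(a)<\infty$, and we let $C^1(X)$ be the closure of $\Pp_X$ for the norm $\|a\|+L(a)$. It is a completion contained in $\dom\partial$. By Theorem~\ref{t-triple}, $L$ is equivalent to the seminorm $\|[D,\cdot\,]\|$ of a spectral triple. Hence the Lipschitz elements form a $*$-algebra, and so does $C^1(X)$.

In each of the algebras $C^1(X)$, $\dom\partial$ and $\mathcal S(\ZM,C(X))$, the spectral radius is the same as in $A_X$. For the first two this follows from the inequality $\|a^2\|_1\le2\|a\|\|a\|_1$ for the graph norm $\|\cdot\|_1$ of the derivation. The third is inverse closed. Therefore a $*$-isomorphism between two of these algebras preserves the $C^*$-norm and extends to the crossed products.

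\section{Derivations}
\label{s-der}

Until the end of the proof of Theorem~\ref{t-rigid}, $X$ and $Y$ are systems, both of type (L) or both of type (C). We are given a completion $B$ of $\Pp_X$ and a $*$-isomorphism $\theta:A_X\to A_Y$ with
\begin{equation}\label{e-hyp}
\Pp_Y\subset\theta(B)\subset\dom\partial_Y .
\end{equation}
We use $\theta$ to identify the two crossed products with one algebra $A$. The symbols $U$, $\partial$, $\pi_y$ refer to $Y$. The corresponding objects for $X$ are written $V$, $\partial'$, $\pi'_x$, and the dual action for $X$ is written $\beta$. An element has \emph{degree} $m$ if it belongs to $C(X)V^m$.

\begin{prop}\label{p-corr}
Replace $\sigma$ by $\sigma^{-1}$ on $X$ if necessary. Then there are a real function $f\in C(X)$ with $\|f-1\|\le\frac18$ and self-adjoint elements $H_n\in A$ such that the derivations $\delta_n=\partial+[H_n,\cdot\,]$ have the following properties.
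\begin{enumerate}[(i)]
\item $\delta_n(b)$ converges for every $b\in B$.
\item The self-adjoint elements $F_n=V^*\delta_n(V)$ converge to $f$, and $\|F_n-1\|\le\frac14$.
\item $\delta_n(c)\to0$ for every $c\in\Ff_X$. In case (L), $\delta_n(c)=0$ for all large $n$. In case (C), $\sup_n\|H_n\|<\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
By the closed graph theorem, $\partial:B\to A$ is continuous. For $b\in B$ the function $t\mapsto\beta_t\partial\beta_{-t}(b)$ is therefore continuous. Let $\partial_m(b)$ be its $m$-th Fourier coefficient. Each $\partial_m:B\to A$ is continuous, by the Banach--Steinhaus theorem. On $\Pp_X$ it is a derivation which raises degrees by $m$, and $\partial_m(a^*)=-\partial_{-m}(a)^*$.

\emph{The components with $m\neq0$ are inner.} As $\sigma^m$ has no fixed point, there are finitely many real $\phi_i\in\Ff_X$ with $\sum\phi_i^2=1$ and $\phi_i\cdot(\phi_i\circ\sigma^{-m})=0$. Then $\phi_ia\phi_i=0$ for every $a$ of degree $m$. Put $h_m=\sum_i\partial_m(\phi_i)\phi_i$, which has degree $m$. For $c\in\Ff_X$, differentiating $c\phi_i=\phi_ic$ gives $[\partial_m\phi_i,c]=[\partial_mc,\phi_i]$. Hence
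\[
[h_m,c]=\sum_i\bigl(\partial_m(c)\phi_i^2-\phi_i\partial_m(c)\phi_i\bigr)=\partial_m(c).
\]
So the derivation $\eta=\partial_m-[h_m,\cdot\,]$ vanishes on $\Ff_X$. Differentiating $cV=V(c\circ\sigma)$ shows that $\eta(V)V^*$ commutes with $\Ff_X$. It has degree $m$, so it equals $\sum_i\phi_i\eta(V)V^*\phi_i=0$. Thus $\partial_m=[h_m,\cdot\,]$ on $\Pp_X$, and by continuity on $B$. We may take $h_{-m}=h_m^*$. Put
\[
K_n=\sum_{0<|m|<n}\Bigl(1-\frac{|m|}n\Bigr)h_m .
\]
Fej\'er's theorem gives $\partial b-[K_n,b]\to\partial_0(b)$ for every $b\in B$.

\emph{The component $\partial_0$.} It maps $\Ff_X$ into the commutative algebra $C(X)$, so it vanishes on $\Ff_X$. Indeed, in case (L) the algebra $\Ff_X$ is spanned by projections, and in case (C) it is a commutative $C^*$-algebra. Moreover $\partial_0(V)=Vf_0$, where the real function $f_0\in C(X)$ is the degree zero part of $V^*\partial V$. By Lemma~\ref{l-wind} for $Y$, the integral of $f_0$ against every invariant probability measure on $X$ is the same integer $d=\wind_Y(V)$. The Birkhoff averages of $f_0$ therefore converge uniformly to $d$. They are cohomologous to $f_0$. So for every $\epsilon>0$ there is a real $g\in C(X)$ such that $f=f_0+g\circ\sigma-g$ satisfies $\|f-d\|\le\epsilon$. With $H_n=g-K_n$, the derivations $\delta_n$ converge on $B$ to $\delta=\partial_0+[g,\cdot\,]$, and
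\[
\delta|_{\Ff_X}=0,\qquad\delta(V)=Vf .
\]

\emph{The integer $d$ is $\pm1$.} Choose $u\in\Pp_X$ with $\|u-U\|<1$, and a tracial state $\tau$. Since $\tau(u^{-1}[H_n,u])=0$, we have $1=\wind_Y(u)=\tau(u^{-1}\delta(u))$. As $\epsilon\to0$, the element $\delta(u)$ tends to $d\,\partial'u$. Hence $1=d\wind_X(u)$, and $d=\pm1$. Reversing the time on $X$ replaces $V$ by $V^*$, so we may assume $d=1$. Take $\epsilon=\frac18$ and discard finitely many $n$. This gives (i), (ii) and the first part of (iii).

\emph{Case (L).} Let $e_1,\dots,e_p\in\Ff_X$ be projections with sum $1$. By the Leibniz rule, $k_n=\sum_i\delta_n(e_i)e_i$ is self-adjoint and $[k_n,e_j]=\delta_n(e_j)$. Also $k_n\to0$. There are only countably many clopen sets. We can therefore let the partition become finer slowly with $n$, so that it eventually refines every clopen partition while still $k_n\to0$. Replace $H_n$ by $H_n-k_n$ and again discard finitely many terms.

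\emph{Case (C).} The closed derivation $\partial$ is defined on all of $C(X)$, so it has a finite norm $C_0$ there. For $c\in C(X)$, the commutator $[K_n,c]$ is an average of the elements $\beta_t(\partial c)$. Hence $\|[K_n,c]\|\le C_0\|c\|$. The unit ball of $\pi'_x(C(X))$ is strongly dense in that of $\ell^\infty(\ZM)$. So $\|v^*\pi'_x(K_n)v-\pi'_x(K_n)\|\le C_0$ for all diagonal unitaries $v$. The average of $v^*\pi_x'(K_n)v$ over $v$ is the diagonal of $\pi'_x(K_n)$, which is zero. Thus $\|K_n\|\le C_0$.
\end{proof}

\section{Position operators}
\label{s-pos}

\subsection{Numbering of eigenvalues}

Let $\Tt$ be the set of operators $\Lambda+K$ on $\ell^2(\ZM)$, where $K$ is bounded and self-adjoint and $\Lambda$ is diagonal with real entries satisfying $\frac34\le\Lambda_{k+1}-\Lambda_k\le\frac54$. We write $\Lambda^n+K_n\to\Lambda+K$ if $\Lambda^n_k\to\Lambda_k$ for each $k$ and $K_n\to K$ strongly. Every $T\in\Tt$ has compact resolvent, and its spectrum is unbounded in both directions. A \emph{numbering} of $T$ is a nondecreasing sequence indexed by $\ZM$ which lists its eigenvalues with multiplicity. Two numberings differ by a unique shift of the index. The next lemma is the standard construction behind spectral flow.

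\begin{lemma}\label{l-num}
There is a numbering $(\lambda_k(T))$ of each $T\in\Tt$, with $\lambda_k(\Lambda)=\Lambda_k$, such that:
\begin{enumerate}[(i)]
\item If $T_n\to T$, then $\lambda_k(T_n)\to\lambda_k(T)$. If $\lambda_k(T)$ is simple, the eigenprojections converge in norm.
\item $|\lambda_k(T+K)-\lambda_k(T)|\le\|K\|$, and $\lambda_k(T+t)=\lambda_k(T)+t$ for real $t$.
\item Let $W$ be unitary, with $T,W^*TW\in\Tt$ and $\lambda_k(W^*TW)=\lambda_{k+d}(T)$ for all $k$. Then the same relation holds for $T+K$ in place of $T$, for every bounded self-adjoint $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the convex set of pairs $(\Lambda,K)$ with $\|K\|\le r$, with the pointwise and strong topologies. On it the compact operator $R=(\Lambda-i)^{-1}$ is norm continuous. Hence so are $KR$ and $(\Lambda+K-i)^{-1}=R(1+KR)^{-1}$. Near a given pair, choose a real $t$ outside the spectrum and number the eigenvalues starting from $t$. This numbering is continuous, by the min-max principle for $(\Lambda+K-t)^{-1}$. Two continuous numberings differ by a locally constant shift. The numberings therefore form a covering space of a convex set, and this covering is trivial. Take the section with $\lambda_k(N)=k$.

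Two continuous numberings along a segment coincide if they agree at one point. This shows that the section does not depend on $r$ or on the decomposition $T=\Lambda+K$. It also gives $\lambda_k(\Lambda)=\Lambda_k$, the second part of (ii), and (iii). Riesz projections complete the proof of (i). Finally, the eigenvalues of $T+sK$ lie on analytic branches whose slopes are at most $\|K\|$ in modulus \cite[Section VII.3]{Ka}. This gives the first part of (ii).
\end{proof}

When $\lambda_k(T)$ is simple, we write $\xi_k(T)$ for a unit eigenvector and put
\[
\omega_k(T;c)=\langle\xi_k(T),c\,\xi_k(T)\rangle .
\]
By (i), if $T_n\to T$ and $c_n\to c$ strongly, then $\omega_k(T_n;c_n)\to\omega_k(T;c)$.

\subsection{Simplicity of the spectrum}

\begin{defn}
Let $W$ be a unitary with $W\dom N=\dom N$. A \emph{position operator} for $W$ is an operator $T=N+K$, with $K$ bounded and self-adjoint, such that
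\[
\|W^*TW-T-1\|\le\tfrac14 .
\]
\end{defn}
The position operators for $W$ form a convex set. For example, $N$ is a position operator for $S$.

\begin{lemma}\label{l-ladder}
If $T$ is a position operator for $W$, then for all $k$
\[
\lambda_k(W^*TW)=\lambda_{k+1}(T),\qquad \tfrac34\le\lambda_{k+1}(T)-\lambda_k(T)\le\tfrac54 .
\]
In particular all eigenvalues of $T$ are simple.
\end{lemma}
\begin{proof}
Write $\lambda_k=\lambda_k(T)$. By unitary equivalence there is an integer $d$ with $\lambda_k(W^*TW)=\lambda_{k+d}$ for all $k$. Lemma~\ref{l-num}(ii) gives $|\lambda_{k+d}-\lambda_k-1|\le\frac14$. Summing, we get $|\lambda_{nd}-\lambda_0-n|\le n/4$ for $n\ge1$. Since $\lambda_k-k$ is bounded, $|d-1|\le\frac14$. Thus $d=1$.
\end{proof}

\begin{lemma}\label{l-drift}
Let $T_0,T_1$ be position operators for $W$. Let $c$ be a bounded self-adjoint operator which preserves $\dom N$, with $\|[T_0,c]\|\le\epsilon$ and $\|[T_1,c]\|\le\epsilon$. Then:
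\begin{enumerate}[(i)]
\item $\|(c-\omega_k(T_0;c))\,\xi_k(T_0)\|\le\frac43\epsilon$;
\item $|\omega_k(T_1;c)-\omega_k(T_0;c)|\le4\epsilon\,\|T_1-T_0\|$;
\item $|\omega_k(T_1;c)-\omega_k(T_0;c)|\le3\|c\|\,\|T_1-T_0\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $T_s=(1-s)T_0+sT_1$, $0\le s\le1$, is a position operator, and $\|[T_s,c]\|\le\epsilon$. Its eigenvalue $\lambda=\lambda_k(T_s)$ is simple and at distance at least $\frac34$ from the rest of the spectrum. Let $\Pi$ be the eigenprojection. Choose a unit eigenvector $\xi$ which is smooth in $s$, with $\dot\xi\perp\xi$. The identities
\[
(T_s-\lambda)c\xi=[T_s,c]\xi,\qquad (T_s-\lambda)\dot\xi=-(1-\Pi)(T_1-T_0)\xi
\]
give $\|(1-\Pi)c\xi\|\le\frac43\epsilon$ and $\|\dot\xi\|\le\frac43\|T_1-T_0\|$. The first bound is (i). The other assertions follow by integrating $\frac d{ds}\langle\xi,c\xi\rangle=2\,{\rm Re}\,\langle\dot\xi,(1-\Pi)c\xi\rangle$.
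\end{proof}

Note that for $\epsilon=0$ the value $\omega_k(T;c)$ does not change at all, however large $\|T_1-T_0\|$ is. This is what is needed in case (L), where the corrections $H_n$ need not be bounded.

\section{Characterization of flip conjugacy}
\label{s-main}

\begin{thm}\label{t-rigid}
Let $X$ and $Y$ be systems, both of type (L) or both of type (C), and let $B$ be a completion of $\Pp_X$. If a $*$-isomorphism $\theta:A_X\to A_Y$ satisfies $\Pp_Y\subset\theta(B)\subset\dom\partial_Y$, then $X$ and $Y$ are flip conjugate.
\end{thm}
\begin{proof}
Take $f$, $H_n$, $\delta_n$, $F_n$ from Proposition~\ref{p-corr}. For $y\in Y$ put $T_n(y)=N+\pi_y(H_n)$. Then $[T_n(y),\pi_y(a)]=\pi_y(\delta_na)$ for $a\in\dom\partial$. In particular
\begin{equation}\label{e-raise}
\pi_y(V)^*\,T_n(y)\,\pi_y(V)=T_n(y)+\pi_y(F_n),
\end{equation}
so $T_n(y)$ is a position operator for $\pi_y(V)$.

\medskip
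\emph{Step 1: a continuous map $Y\to X$.} Let $c\in\Ff_X$ be real. By Lemma~\ref{l-drift}(ii),
\[
\bigl|\omega_k(T_n(y);\pi_y(c))-\omega_k(T_m(y);\pi_y(c))\bigr|
\le4\max\{\|\delta_nc\|,\|\delta_mc\|\}\,\|H_n-H_m\| .
\]
In both cases of Proposition~\ref{p-corr}(iii), the right-hand side tends to $0$ as $m,n\to\infty$. By density, the states $c\mapsto\omega_k(T_n(y);\pi_y(c))$ converge on all of $C(X)$, uniformly in $y$ for each $c$. By Lemma~\ref{l-drift}(i) the limit is multiplicative. It is therefore the evaluation at a point $\Phi_k(y)\in X$, and
\begin{equation}\label{e-eig}
\bigl\|\bigl(\pi_y(c)-c(\Phi_k(y))\bigr)\,\xi_k(T_n(y))\bigr\|\longrightarrow0\qquad(c\in C(X)).
\end{equation}
For fixed $n$, the number $\omega_k(T_n(y);\pi_y(c))$ is continuous in $y$, by Lemma~\ref{l-num}(i). Hence each $\Phi_k$ is continuous. Put $\Phi=\Phi_0$.

\medskip
\emph{Step 2: equivariance.} Write $W=\pi_y(V)$, $T=T_n(y)$ and $T'=W^*TW-1$. Then $T'$ is also a position operator for $W$, and $\|T'-T\|\le\frac14$. By Lemma~\ref{l-ladder} we may take $\xi_k(T')=W^*\xi_{k+1}(T)$. Let $c\in\Ff_X$ be real. The operator $\pi_y(c\circ\sigma)=W^*\pi_y(c)W$ has commutators with $T$ and $T'$ of norms $\|\delta_n(c\circ\sigma)\|$ and $\|\delta_nc\|$. Both tend to $0$. So Lemma~\ref{l-drift}(ii) gives, as $n\to\infty$,
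\[
\omega_k(T;\pi_y(c\circ\sigma))+o(1)=\omega_k(T';\pi_y(c\circ\sigma))=\omega_{k+1}(T;\pi_y(c)).
\]
Thus $\sigma\Phi_k(y)=\Phi_{k+1}(y)$.

Next, $T_n(\sigma y)+1=S^*T_n(y)S$. Lemma~\ref{l-num}(iii), applied to $N$ and $S$ with $d=1$, shows that we may take $\xi_k(T_n(\sigma y))=S^*\xi_{k+1}(T_n(y))$. Hence $\Phi_k(\sigma y)=\Phi_{k+1}(y)$. Altogether, $\Phi_k=\sigma^k\Phi$ and $\Phi\sigma=\sigma\Phi$. By minimality $\Phi$ is onto. It remains to show that $\Phi$ is injective.

\medskip
\emph{Step 3: the limit representation.} Fix $y$ and put $x=\Phi(y)$. Choose the phases of $\xi_k=\xi_k(T_n(y))$ so that $\langle\xi_{k+1},\pi_y(V)\xi_k\rangle\ge0$ for all $k$. Let $W_n$ be the unitary with $W_n\xi_k=\ket k$, and put
\[
\rho_n=W_n\pi_y(\cdot)W_n^*,\qquad \Lambda^n=W_nT_n(y)W_n^*-\lambda_0(T_n(y)).
\]
The operator $\Lambda^n$ is diagonal with $\Lambda^n_0=0$, and its increments lie in $[\frac34,\frac54]$ by Lemma~\ref{l-ladder}. Define a diagonal operator $\Lambda^x$ by $\Lambda^x_0=0$ and $\Lambda^x_{k+1}-\Lambda^x_k=f(\sigma^kx)$. We claim that
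\begin{equation}\label{e-limit}
\Lambda^n_k\to\Lambda^x_k\quad(k\in\ZM),\qquad \rho_n(a)\to\pi'_x(a)\ \text{ strongly}\quad(a\in A).
\end{equation}
For $a\in C(X)$ the second assertion is \eqref{e-eig}. By \eqref{e-raise} and $F_n\to f$,
\[
\bigl(\Lambda^n-\Lambda^n_k-f(\sigma^kx)\bigr)\rho_n(V)\ket k
=\rho_n(V)\bigl(\rho_n(F_n)-f(\sigma^kx)\bigr)\ket k\longrightarrow0 .
\]
For $j\neq k+1$ we have $|\Lambda^n_j-\Lambda^n_k-f(\sigma^kx)|\ge\frac38$. So the component of $\rho_n(V)\ket k$ orthogonal to $\ket{k+1}$ tends to $0$. By the choice of phases, $\rho_n(V)\ket k\to\ket{k+1}$. It follows in turn that $\Lambda^n_{k+1}-\Lambda^n_k\to f(\sigma^kx)$. The unitaries $\rho_n(V)$ converge strongly to $S$, so their adjoints converge strongly to $S^*$. As $C(X)$ and $V$ generate $A$, this proves \eqref{e-limit}.

\medskip
\emph{Step 4: recovering $y$ from $x$.} Let $c\in\Ff_Y$ be real, and in case (L) let it be a projection. Let $0<\epsilon\le\frac1{12}$. Since $U$ and $c$ belong to $\Pp_Y\subset B$, the sequences $[H_n,U]$ and $[H_n,c]$ converge. So there is an $m$, independent of $y$, such that for all $n\ge m$ the element $G=H_n-H_m$ satisfies
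\[
\|[G,U]\|\le\epsilon,\qquad\|[G,c]\|\le\epsilon .
\]
Then $T=N+\pi_y(G)$ is a position operator for $S$. We claim that
\begin{equation}\label{e-back}
|\omega_0(T;\pi_y(c))-c(y)|\le C\epsilon,
\end{equation}
with $C$ independent of $y,m,n,\epsilon$. Note that $\omega_0(N;\pi_y(c))=c(y)$.

In case (C) the elements $G$ are uniformly bounded, and \eqref{e-back} is Lemma~\ref{l-drift}(ii) for $N$ and $T$. In case (L) put $G'=cGc+(1-c)G(1-c)$. Then $\|G'-G\|\le\epsilon$ and $\|[G',U]\|\le3\epsilon$. So $T'=N+\pi_y(G')$ is a position operator for $S$. Like $N$, it commutes with $\pi_y(c)$. Lemma~\ref{l-drift}(ii) gives $\omega_0(T';\pi_y(c))=c(y)$, and Lemma~\ref{l-drift}(iii) gives \eqref{e-back}.

Now $T=T_n(y)-\pi_y(H_m)$, so that
\[
W_nTW_n^*-\lambda_0(T_n(y))=\Lambda^n-\rho_n(H_m).
\]
By Lemma~\ref{l-num}(ii) and (iii), this identity respects the numbering of the eigenvalues. Let $n\to\infty$ with $m$ fixed. By \eqref{e-limit} the right-hand side converges to $\Lambda^x-\pi'_x(H_m)$. The gaps between consecutive eigenvalues stay at least $\frac34$, so the limit has simple spectrum. Therefore \eqref{e-back} passes to the limit:
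\[
\bigl|\,\omega_0\bigl(\Lambda^x-\pi'_x(H_m);\pi'_x(c)\bigr)-c(y)\bigr|\le C\epsilon .
\]
The first term depends on $y$ only through $x=\Phi(y)$. Hence $\Phi(y)=\Phi(y')$ implies $|c(y)-c(y')|\le2C\epsilon$. As $\epsilon$ and $c$ are arbitrary, $y=y'$. Thus $\Phi$ is a conjugacy, after the possible time reversal of Proposition~\ref{p-corr}.
\end{proof}

\begin{thm}\label{t-main}
Two minimal aperiodic subshifts $X$ and $Y$ are flip conjugate if and only if $C^1(X)$ and $C^1(Y)$ are isomorphic $*$-algebras. Two minimal homeomorphisms of infinite compact metrizable spaces are flip conjugate if and only if $\mathcal S(\ZM,C(X))$ and $\mathcal S(\ZM,C(Y))$ are isomorphic $*$-algebras. The last statement also holds with $\dom\partial$ in place of the smooth crossed product.
\end{thm}
\begin{proof}
A $*$-isomorphism of any of these algebras extends to the crossed products, as noted in Section~\ref{s-cp}. The extension satisfies \eqref{e-hyp}, so Theorem~\ref{t-rigid} applies.

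Conversely, a flip conjugacy induces an isomorphism which intertwines $\gamma_t$ with $\gamma_{\pm t}$. It therefore preserves $L_\parallel$ and the domain of each $\partial^k$. For subshifts, the flip conjugacy and its inverse are given by local rules. So for some $r$ the isomorphism and its inverse map each $\Pp_n$ into $\Pp_{n+r}$. They change $L_\perp$ by a bounded factor, and hence they preserve the algebras $C^1$.
\end{proof}

\section{The critical regularity}
\label{s-crit}

In this section $X$ and $Y$ are subshifts. The \emph{generators} of $\Pp_X$ are $U$ and the indicator functions $e_1,\dots,e_p$ of the sets on which $x_0$ is a given letter. For an isomorphism $\theta:A_X\to A_Y$, let $d_n(\theta)$ be the largest of the numbers $\dist(\theta g,\Pp_n)$ and $\dist(\theta^{-1}g',\Pp_n)$, where $g$ and $g'$ run over the generators for $X$ and $Y$. For $\alpha>0$ the \emph{H\"older algebra} is
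\[
\Hol_\alpha(X)=\{a\in A_X:\dist(a,\Pp_n)=O(n^{-\alpha})\}.
\]
We need a form of Bernstein's inequality.

\begin{lemma}\label{l-bern}
Let $A_X$ be represented on a Hilbert space. Let $D$ be a self-adjoint operator such that every polynomial preserves $\dom D$ and has a bounded commutator with $D$. Then there is a constant $C$ such that $\|[D,a]\|\le Cn\|a\|$ for all $n\ge1$ and $a\in\Pp_n$.
\end{lemma}
\begin{proof}
On the set of bounded perturbations of $D$, with the norm distance, consider the maps $\Gamma(T)=U^*TU$, $\Gamma^{-1}$ and $\mathbb E(T)=\sum_ie_iTe_i$. They do not increase distances. So a composition of $q$ of them moves $D$ by $O(q)$. The product of the commuting maps $\Gamma^k\mathbb E\Gamma^{-k}$, $k\in I_{2n}$, equals $\Gamma^{1-2n}(\mathbb E\Gamma)^{4n-1}\Gamma^{-2n}$. It therefore takes $D$ to an operator $D_1$ with $\|D_1-D\|=O(n)$. This operator commutes with all functions of $x|_{I_{2n}}$, and $\|[D_1,U^k]\|=O(n)$ for $k\in I_{2n}$.

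Let $a=\sum c_mU^m\in\Pp_n$. Consider the matrix $M$ with entries $M_{jk}=c_{j-k}\circ\sigma^j$, for $j\in I_n$ and $k\in I_{2n}$. Its value at $x$ is a submatrix of $\pi_x(a)$, so $\|M\|\le\|a\|$. Its entries commute with $D_1$, and
\[
(2n-1)\,a=\sum_{j,k}U^jM_{jk}U^{-k}.
\]
The row $(U^j)$ and the column $(U^{-k})$ have norms $O(n^{1/2})$. Their commutators with $D_1$ have norms $O(n^{3/2})$. Hence $\|[D_1,a]\|=O(n)\|a\|$, and the same holds for $D$.
\end{proof}

\begin{thm}\label{t-crit}
\begin{enumerate}[(i)]
\item If there is an isomorphism $\theta:A_X\to A_Y$ with $\sum_nd_n(\theta)<\infty$, then $X$ and $Y$ are flip conjugate. This is the case if $\theta$ maps $\Hol_\alpha(X)$ onto $\Hol_\alpha(Y)$ for some $\alpha>1$.
\item There is a continuum of pairwise non flip conjugate minimal aperiodic subshifts, any two of which admit an isomorphism $\theta$ with the following properties. Both $\theta$ and $\theta^{-1}$ map polynomials to Lipschitz elements, so that $d_n(\theta)=O(1/n)$. Moreover $\theta$ maps $\Hol_\alpha$ onto $\Hol_\alpha$ for every $\alpha<1$.
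\end{enumerate}
\end{thm}
\begin{proof}[Proof of (i)]
Let $B_X$ be the Banach space of those $a$ for which $\|a\|+\sum_n\dist(a,\Pp_n)$ is finite. It is a $*$-algebra. Best approximations from $\Pp_n$ converge in this norm, and $\gamma$ acts isometrically, so $B_X$ is a completion. Taking differences of best approximations, we can write every $a\in B_X$ as $\sum_ja_j$ with $a_j\in\Pp_{2^j}$ and $\sum_j2^j\|a_j\|<\infty$. Lemma~\ref{l-bern} with $D=N$ then gives $B_X\subset\dom\partial_X$, and likewise for $Y$.

By hypothesis $\Pp_Y\subset\theta(B_X)$ and $\theta(\Pp_X)\subset B_Y\subset\dom\partial_Y$. Apply Lemma~\ref{l-bern} to $N$ in the representation $\pi_y\circ\theta$. It gives $\sum_j\|\partial_Y\theta(a_j)\|<\infty$, so $\theta(B_X)\subset\dom\partial_Y$. Now use Theorem~\ref{t-rigid}.
\end{proof}

\begin{proof}[Proof of (ii)]
The isomorphisms are obtained by Berg's technique of gradual interchange \cite{Berg}, applied at infinitely many scales.

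\emph{The subshifts.} Put $\ell_n=2^{n+4}$, $r_0=1$ and $r_{n+1}=\ell_nr_n$. For $\kappa\in\{\pm1\}^\NM$ define $x^\kappa\in\{0,\pm1\}^\ZM$ by
\[
x^\kappa_k=\kappa_n\ \text{ if }k\equiv r_n,\qquad x^\kappa_k=-\kappa_n\ \text{ if }k\equiv2r_n\pmod{r_{n+1}},
\]
and by $x^\kappa_k=0$ if neither holds for any $n$. If $r_n$ does not divide $k$, then $x^\kappa_k$ depends only on $k$ modulo $r_n$. The word $x^\kappa|_{I_{r_n}}$ recurs around every $k\equiv3r_n\pmod{r_{n+1}}$. So the orbit closure $X^\kappa$ is minimal.

We have
\begin{equation}\label{e-mark}
x^\kappa_{qr_n}\neq0\ \text{ and }\ x^\kappa_{(q+1)r_n}=0\quad\Longleftrightarrow\quad q\equiv2\pmod{\ell_n}.
\end{equation}
By induction, the residue of $k$ modulo $r_n$ can be read from the letters within distance $2r_n$ of $k$, by a rule which does not depend on $\kappa$. Hence $X^\kappa$ is aperiodic and determines $\kappa$. There are only countably many local rules, so the $X^\kappa$ fall into a continuum of flip conjugacy classes.

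\emph{The interchanges.} Let $Z_n$ be the union of the intervals $[0,3r_n)+r_{n+1}j$, $j\in\ZM$, which we call \emph{zones} of level $n$. A position is \emph{$n$-free} if it is not in $Z_0\cup\dots\cup Z_{n-1}$. This depends only on its residue modulo $r_n$. As $\sum_m3/\ell_m<\frac12$, the number $\nu_n$ of $n$-free positions in $[0,r_n)$ is at least $r_n/2$. For $0\le s\le r_n$, let $t_n(s)$ be the number of $n$-free positions in $[0,s)$ divided by $\nu_n$.

Let $\Omega(t)=e^{tJ}\Omega(0)$ be a path of unitaries on $\CM^{\{0,1,2\}}$ from the transposition $(1\,2)$ at $t=0$ to the transposition $(0\,1)$ at $t=1$, with $J^*=-J$ and $\|J\|\le\pi$. Define a unitary $w_n$ on $\ell^2(\ZM)$ as follows. It is the identity outside $Z_n$. For $k\in r_{n+1}\ZM$ and $0\le s<r_n$, it acts by $\Omega(t_n(s))$ on the triple
\[
\ket{k+s},\quad\ket{k+r_n+s},\quad\ket{k+2r_n+s}.
\]
Regard $x^\kappa$ as a diagonal operator. It is constant on the triples with $s\ne0$, while for $s=0$ the last two vectors are exchanged. So conjugation by $w_n$ changes the sign of $\kappa_n$ and nothing else.

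The operator $S^*w_nS$ has the same description as $w_n$, with $t_n(s+1)$ in place of $t_n(s)$. For $s=r_n-1$ this uses the fact that $(0\,1)$ is the translate of $(1\,2)$. Consequently
\[
w_nSw_n^*=Sz_n,
\]
where $z_n$ acts by $e^{J/\nu_n}$ on the triples for which $s$ is $n$-free, and is the identity elsewhere. In particular $\|z_n-1\|\le2\pi/r_n$. The operators $z_n-1$ have pairwise disjoint supports, because the support of $z_n-1$ lies in $Z_n\setminus\bigcup_{m<n}Z_m$. By \eqref{e-mark}, the place of a position in a zone of level $n$, if any, can be read within distance $3r_n$. So $z_n\in\pi_{x^\kappa}(\Pp_{4r_n})$ for every $\kappa$.

Let $m<n$. The operators $w_m$ and $z_m$ are $r_n$-periodic and only mix positions in a common zone of level $m$. The function $t_n$ is constant on such a zone. Hence $w_n$ commutes with $w_m$ and with $z_m$.

\emph{The isomorphism.} Given $\kappa$ and $\kappa'$, let $W$ be the product of the $w_n$ over those $n$ with $\kappa_n\neq\kappa_n'$. For fixed $k$ and large $n$ we have $\|(w_n-1)\ket k\|\le2\pi|k|/r_n$. So this product and its adjoint converge strongly, and $W$ is unitary. We obtain
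\[
Wx^\kappa W^*=x^{\kappa'},\qquad WSW^*=Sz,\qquad z=1+\sum_{n:\,\kappa_n\neq\kappa'_n}(z_n-1).
\]
Identify $A_{X^{\kappa'}}$ with its image under $\pi_{x^{\kappa'}}$. The series for $z$ converges in norm in this algebra. Truncating it before the first $n$ with $4r_n>m$ gives $\dist(z,\Pp_m)\le8\pi/m$. Moreover $z-1$ is a direct sum of $3\times3$ blocks. A block of level $n$ has a commutator with $N$ of norm at most $2r_n\cdot2\pi/r_n$. Thus $L(z)<\infty$.

The same argument applies to $W^*$, with $\Omega(t)^*$ in place of $\Omega(t)$. So $\theta=W(\cdot)W^*$ is an isomorphism of $A_{X^\kappa}$ onto $A_{X^{\kappa'}}$, and both $\theta$ and $\theta^{-1}$ map polynomials to Lipschitz elements.

Finally, apply Lemma~\ref{l-bern} to the Dirac operator of Theorem~\ref{t-triple} for $X^{\kappa'}$, composing the representation with $\theta$. It gives $L(\theta a)\le Cn\|a\|$ for $a\in\Pp_n$. Let $a\in\Hol_\alpha$ with $\alpha<1$. Write $a=\sum_ja_j$ with $a_j\in\Pp_{2^j}$ and $\|a_j\|=O(2^{-j\alpha})$. The partial sum $b=\sum_{2^j\le m}a_j$ satisfies $\|a-b\|=O(m^{-\alpha})$ and $L(\theta b)=O(m^{1-\alpha})$. Hence $\dist(\theta a,\Pp_m)=O(m^{-\alpha})$. The same holds for $\theta^{-1}$.
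\end{proof}

\section{Spectral triples}
\label{s-triple}

We now identify $L$, for a subshift $X$, with the seminorm of a spectral triple on $A_X$. As in \cite{PB,KS,KLS}, we start from a choice of points in the cylinder sets and join these points by edges. Here each edge carries two whole orbits.

Fix $o\in X$ and put $x^{(-1)}=o$ for all $x$. For $j\ge0$ choose one point in each nonempty cylinder set over $I_{2^j}$, and let $x^{(j)}$ be the point chosen in the cylinder of $x$. The \emph{edges of level $j$} are the finitely many pairs $e=(s,r)=(x^{(j)},x^{(j-1)})$. For $j\ge1$ their two ends agree on $I_{2^{j-1}}$.

Fix a smooth $g:\mathbb R\to[0,1]$ which is supported in $(-\frac14,\frac14)$ and equals $1$ on $[-\frac18,\frac18]$. For an edge $e$ of level $j$ put $n=2^j$ and $h=n\,g(N/n)$. On $\ell^2(\ZM)\oplus\ell^2(\ZM)$ consider
\[
\pi_e=\pi_s\oplus\pi_r,\qquad D_e=\begin{pmatrix}N&h\\h&-N\end{pmatrix}.
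\]
Let $\pi$ and $D$ be the direct sums over all edges. Put $L_D(a)=\|[D,\pi(a)]\|$ if $\pi(a)$ preserves $\dom D$ and the commutator is bounded, and $L_D(a)=\infty$ otherwise.

\begin{thm}\label{t-triple}
The data $(\Pp_X,\pi,D)$ form a spectral triple, and $C^{-1}L\le L_D\le CL$ on $A_X$ for a constant $C$. In particular, the Connes distance induces the weak$^*$ topology on the state space, and $C^1(X)$ is the closure of $\Pp_X$ in the graph norm of $[D,\cdot\,]$.
\end{thm}
\begin{proof}
We have $D_e^2=N^2+h^2\ge\max\{N^2,n^2/64\}$, so $D$ has compact resolvent. The finitely supported vectors form a core, so commutators can be computed as matrices. Below, $C$ denotes constants which depend only on $g$.

The diagonal entries of $[D_e,\pi_e(a)]$ have norm $L_\parallel(a)$. Writing $g$ as a Fourier integral gives $\|[h,\pi_x(a)]\|\le CL_\parallel(a)$. Up to such commutators, the off-diagonal entries are $\pm h(\pi_r(a)-\pi_s(a))$. So $L_D$ is equivalent to
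\begin{equation}\label{e-LD}
L_\parallel(a)+\sup_e\|h(\pi_r(a)-\pi_s(a))\| .
\end{equation}

Let $m=\lfloor n/4\rfloor$ and $b\in\Pp_m$. The rows of index $|k|<n/4$ of $\pi_s(b)$ and $\pi_r(b)$ coincide. Hence $\|h(\pi_r(a)-\pi_s(a))\|\le2n\dist(a,\Pp_m)\le8L_\perp(a)$. This proves $L_D\le CL$.

Conversely, let $L_D(a)\le1$, so that $L_\parallel(a)\le1$. Let $\chi_j$ be the projection onto the positions $|k|\le2^j/8$. By \eqref{e-LD}, $\|\chi_j(\pi_r(a)-\pi_s(a))\|\le C2^{-j}$ for an edge of level $j$. Sum this over the edges $(x^{(i)},x^{(i-1)})$ with $i\ge j$, and use $x^{(i)}\to x$. We get
\begin{equation}\label{e-tele}
\bigl\|\chi_j\bigl(\pi_x(a)-\pi_{x^{(j-1)}}(a)\bigr)\bigr\|\le C2^{-j}\qquad(x\in X,\ j\ge0).
\end{equation}
For $j=0$ this shows that $E(a)$ is within $C$ of a constant. Also $\|a-E(a)\|\le\pi L_\parallel(a)$. Hence $\dist(a,\Pp_0)\le C$.

Now let $n=2^j\ge16$. Let $\phi\ge0$ be a tent function on $\ZM$, supported in $[-n/8,n/8]$, with $\sum_k\phi(k)^2=1$ and $\sum_k|\phi(k+1)-\phi(k)|^2\le Cn^{-2}$. Consider
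\[
\sum_{i\in\ZM}S^i\phi(N)\,\pi_{(\sigma^ix)^{(j-1)}}(a)\,\phi(N)S^{-i}.
\]
Its $(k,l)$ entry vanishes for $|k-l|>n/4$, and depends only on $k-l$ and on $(\sigma^kx)|_{I_n}$. So it equals $\pi_x(b)$ for some $b\in\Pp_n$. Replace each $(\sigma^ix)^{(j-1)}$ by $\sigma^ix$. By \eqref{e-tele} and $\sum_i\phi(N-i)^2=1$, this changes the operator by at most $C/n$. The new operator is $\pi_x(a')$, where
\[
a'=\frac1{2\pi}\int_{-\pi}^{\pi}|\hat\phi(t)|^2\gamma_t(a)\,dt,\qquad
\|a'-a\|\le\frac1{2\pi}\int_{-\pi}^\pi|t|\,|\hat\phi(t)|^2dt\le\frac Cn .
\]
The last inequality follows from the Cauchy--Schwarz inequality and Parseval's identity. Thus $\dist(a,\Pp_n)\le C/n$, and $L(a)\le C$.

The set $\{L_D\le1\}$ is therefore bounded modulo scalars and uniformly approximable by finite dimensional subspaces. It is thus totally bounded modulo scalars. This is Rieffel's criterion \cite{Ri} for the Connes distance to induce the weak$^*$ topology.
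\end{proof}

\end{document}
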